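\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\IS}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\ID}{\mathrm{I}\Delta_0}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Ifix}{\mathrm{I}_{\mathrm{fix}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\st}[1]{\par\medskip\noindent\textbf{#1}~}
\newcommand{\cl}[1]{\par\smallskip\noindent\textbf{(#1)}~}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\title{Oscillating Self-embeddings, Thompson's Group,\\ and the Fragments of Peano Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that each level of the induction hierarchy is the exact strength of a configuration of two self-embeddings, and that Peano arithmetic is the exact strength of an action of Thompson's group $F$.

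Let $\M$ be a countable nonstandard model of $\IS1$, let $a<b$ be nonstandard elements, and let $n\geq 1$. Two self-embeddings \emph{oscillate $n$ times} if they have $2n+1$ interlaced fixed points, each pushes the fixed points of the other outwards in a prescribed way, and one of them fixes everything below these points. A group action on a linear order \emph{lifts} if automorphisms of a cut reproduce it, with pointwise fixed initial segments remaining pointwise fixed. $\Gamma_n$ is a certain two-generator subgroup of $F$, and $x_0,x_1,\dots$ are the usual generators of $F$.

\st{Theorem A.} \emph{The following are equivalent.}
\cl1 \emph{Some cut between $a$ and $b$ satisfies $\IS n$.}
\cl2 \emph{Two proper initial self-embeddings of $\M$ that fix $b$ oscillate $n$ times between $a$ and $b$.}
\cl3 \emph{The action of $\Gamma_n$ lifts between $a$ and $b$.}

\st{Theorem B.} \emph{The following are equivalent.}
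\cl1 \emph{Some cut between $a$ and $b$ satisfies $\PA$.}
\cl2 \emph{The action of $\mathrm{Aut}(\Q)$ on $\Q$ lifts between $a$ and $b$.}
\cl3 \emph{$F$ acts on a cut of $\M$ so that $a\in\Ifix(x_1)\neq\Ifix(x_2)$, and $b\notin\Ifix(x_m)$ for all $m$.}

\st{Theorem C.} \emph{$\M$ satisfies the $\Pi_2$-consequences of $\IS n$ iff pairs of proper initial self-embeddings as in Theorem A(2) exist above every element of $\M$.}
\end{abstract}

\sect{1.~INTRODUCTION}

By Friedman's theorem \cite{Fr}, as extended by Ressayre \cite{Re} and by Dimitracopoulos and Paris \cite{DP}, a countable nonstandard model of $\IS1$ is isomorphic to a proper cut of itself. Bahrami and Enayat found that the fixed points of such an isomorphism $j$ carry arithmetical information. Write $\mathrm{Fix}(j)$ for the set of fixed points of $j$, and $\Ifix(j)$ for the largest initial segment contained in it.

\st{1.1.~Theorem.} (Bahrami--Enayat \cite{BE}) \emph{Let $I$ be a proper initial segment of a countable nonstandard $\M\models\IS1$.}
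\cl a \emph{$I$ has the form $\Ifix(j)$, with $j$ a proper initial self-embedding, iff $I$ is closed under exponentiation.}
\cl b \emph{$I$ has the form $\mathrm{Fix}(j)$, with $j$ as above, iff $I$ is strong and $\Sigma_1$-elementary in $\M$. In that case $I\models\PA$.}
\medskip

The corresponding results on automorphisms are due to Smory\'nski \cite{Sm} and to Kaye, Kossak and Kotlarski \cite{KKK}. Enayat \cite{En1,En2} used automorphisms to characterize the theories $\ID+\mathrm B\Sigma_1+\mathrm{Exp}$ and $\PA$. See \cite{Ba,Sch} for later work on fixed points and \cite{En3} for the history.

Fixed points therefore account for the two ends of the induction hierarchy. Ressayre's theorem accounts for $\IS1$, but its version for $\IS{n+1}$ requires the embedding to be $\Sigma_n$-elementary, so quantifier complexity is part of the hypothesis. We show that every $\IS n$ arises from order conditions on two maps, with no mention of formulae.

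In a linear order, let $x<_iy$ mean $x<y$ if $i$ is odd, and $x>y$ if $i$ is even.

\st{1.2.~Definition.} Let $f,g$ be automorphisms of a cut, or initial self-embeddings that fix $b$. They \emph{oscillate $n$ times between $a$ and $b$} if there are points $t_1,\dots,t_{n+1}$ and $s_1,\dots,s_n$ that alternate from the outside in,
\[
a<t_1<s_1<t_3<s_3<\cdots<s_4<t_4<s_2<t_2<b
\]
(precisely: $t_i<_is_i<_it_j$ for $1\le i<j\leq n+1$), such that:
\cl{O1} $f$ fixes $t_1,\dots,t_{n+1}$ and every element below $t_1$, and $g$ fixes $s_1,\dots,s_n$;
\cl{O2} $g(t_i)<_it_i$ for $i\leq n+1$;
\cl{O3} $gfg(t_{i+2})<_it_i$ for $i\leq n$, where $t_{n+2}$ stands for $s_n$.
\medskip

The same question can be asked about groups.

\st{1.3.~Definition.} An action of a group $G$ on a linear order $L$ \emph{lifts between $a$ and $b$} if there are a cut $K$ of $\M$, a homomorphism $\gamma\mapsto\widehat\gamma$ from $G$ to $\mathrm{Aut}(K)$, and an increasing map $x\mapsto c_x$ from $L$ into $K\cap(a,b)$, such that $\widehat\gamma(c_x)=c_{\gamma x}$, and $c_x\in\Ifix(\widehat\gamma)$ whenever $\gamma$ fixes every point $\leq x$.
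\medskip

Gaifman \cite{Ga} lifts every action, using all of $\PA$. If the clause about $\Ifix$ is dropped, exponentiation is enough \cite{En1}. We show that this clause produces the whole hierarchy between the two, and that the top is reached by Thompson's group.

\st{1.4.~Theorem.} \emph{Let $\M\models\IS1$ be countable, let $a<b$ be nonstandard, and let $n\geq1$.}
\cl a \emph{A cut between $a$ and $b$ satisfies $\IS n$ iff two proper initial self-embeddings fixing $b$ oscillate $n$ times between $a$ and $b$, iff the action of $\Gamma_n$ (Definition 3.5) lifts between $a$ and $b$.}
\cl b \emph{A cut between $a$ and $b$ satisfies $\PA$ iff the action of $\mathrm{Aut}(\Q)$ lifts between $a$ and $b$, iff $F$ acts on a cut with $a\in\Ifix(x_1)\neq\Ifix(x_2)$ and $b\notin\Ifix(x_m)$ for all $m$.}
\cl c \emph{$\M$ satisfies the $\Pi_2$-consequences of $\IS n$ iff every element lies below some $a<b$ for which the conditions in (a) hold.}
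\medskip

Thus finitely many inequalities already force $\IS n$, and imposing all the relations of $\Gamma_n$ forces nothing more.

The groups come from work of Bleak, Brin and Moore \cite{BBM}. They constructed finitely generated subgroups of $F$ that are well-ordered by embeddability in type $\varepsilon_0+1$, with $F$ on top. Up to a reflection, the $\Gamma_n$ are the groups generated by their standard pairs, and $\Gamma_1$ is the Brin--Navas group. The ideas of standard families, oscillation and inflation, and of an ordinal rank that inflation lowers, are theirs. The description of the actions by words follows \cite{BBKMZ}. We prove what we need about these notions, since the arguments must be available in weak arithmetic. What is new is the link with induction: Theorem 4.1 and the Ramsey theorem 5.1. We match the two hierarchies at every level $\IS n$ and at the top. We do not determine the strength of every group in the chain of \cite{BBM}; see Question 7.4.

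Section 2 lists the quoted results, and Section 3 develops the combinatorics. Section 4 derives induction from oscillation. Section 5 proves the converse and completes (a) and (c). Section 6 proves (b), and Section 7 contains remarks and questions.

\sect{2.~PRELIMINARIES}

\begin{itemize}
\item A \emph{cut} is a nonempty initial segment that is closed under successor, addition and multiplication. A cut of a model of $\ID$ is a $\Delta_0$-elementary submodel and satisfies $\ID$. It is \emph{between} $a$ and $b$ if it contains $a$ but not $b$. We put $d^{\mathbb N}=\{x:x<d^m\text{ for some standard }m\}$.
\item An embedding is \emph{initial} if its range is an initial segment, and \emph{proper} if it is not onto. An initial self-embedding that fixes a nonstandard $b$ restricts to an automorphism of $b^{\mathbb N}$.
\item $\IS1$ proves the finite Ramsey theorem, with primitive recursive bounds. It also proves \emph{strong $\Sigma_1$-collection}: witnesses for the true instances of a $\Sigma_1$-formula with bounded arguments can be found below a common bound \cite{HP}.
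\item $\omega_1=\omega$ and $\omega_{k+1}=\omega^{\omega_k}$. The natural sum of ordinals is written $\oplus$.
\item Thompson's group $F$ has generators $x_0,x_1,\dots$ and relations $x_m^{-1}x_kx_m=x_{k+1}$ for $m<k$. It acts on the dyadic rationals in $(0,1)$ by piecewise linear maps, and $x_m$ moves exactly the points above $1-2^{-m}$ for $m\geq1$ \cite{CFP}.
\end{itemize}

\st{2.1.~Theorem.} (\cite{En1}; \cite[Thm.~3.2]{BE}) \emph{If $j$ is an automorphism of a model of $\ID$, then $\Ifix(j)$ is a cut.}

\st{2.2.~Theorem.} \emph{Let $\M$ and $\mathcal N$ be countable nonstandard models of $\IS1$.}
\cl a (Ressayre \cite{Re}) \emph{For each $b\in M$, some proper initial self-embedding of $\M$ fixes $[0,b]$ pointwise.}
\cl b (\cite[Thm.~3.3]{BE}) \emph{Suppose $\M$ and $\mathcal N$ have the same standard system, $a'\in N$ and $a,b\in M$. Suppose $\mathcal N\models\exists z\,\delta(a',z)$ implies $\M\models\exists z<b\ \delta(a,z)$ for every $\Delta_0$-formula $\delta$. Then some initial embedding of $\mathcal N$ into $\M$ sends $a'$ to $a$ and has its range below $b$.}

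\st{2.3.~Theorem.} (Gaifman \cite{Ga}; see \cite[Ch.~3]{KS}) \emph{Every $I\models\PA$ has an elementary end extension $\mathcal N$ that is generated over $I$ by an increasing family $(c_x:x\in\Q)$ of elements above $I$, indiscernible over $I$, such that for each $x$ the Skolem closure of $I\cup\{c_y:y\leq x\}$ is an initial segment of $\mathcal N$.}

\st{2.4.~Theorem.} \textbf{(a)} (Lessan; see \cite[Sec.~4]{En3}) \emph{If $\M\models\IS1$ and $e\in M$ is nonstandard, then $[0,e]$, with the order and the graphs of $+$ and $\cdot$, is recursively saturated.}
\cl b (Barwise--Schlipf, Ressayre; see \cite[Ch.~15]{Ka}) \emph{A countable recursively saturated structure in a finite language has an expansion satisfying any given recursive theory, in a larger recursive language, that is consistent with its complete theory.}

\st{2.5.~Theorem.} (Gentzen, Mints; see \cite{So}) \emph{For each $n\geq 1$, each $\alpha<\omega_{n+1}$ and each primitive recursive function $\rho$, the theory $\IS n$ proves: for no $a$ is $\rho(a,0),\rho(a,1),\dots$ an infinite descending sequence of ordinals $\leq\alpha$.}

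\sect{3.~BASIC RESULTS}

The first lemma is Ressayre's way of obtaining induction from embeddings \cite{Re}, in the form we need.

\st{3.1.~Lemma.} \emph{Let $I\models\ID$ and $n\geq1$. Suppose that for each $a\in I$ there is $b\in I$ with the following property: every $y\in I$ is sent below $b$ by some $\Sigma_{n-1}$-elementary self-embedding of $I$ that fixes $[0,a]$ pointwise. Then $I\models\IS n$.}

\st{Proof.} Let $m\leq n$, let $\varphi\in\Pi_{m-1}$, and suppose $I\models\varphi(\bar x,\bar y)$ with $\bar x\leq a$. An embedding $\pi$ that sends $\max\bar y$ below $b$ gives $I\models\varphi(\bar x,\pi\bar y)$. So on arguments $\leq a$ the formula $\exists\bar y\,\varphi$ is equivalent to $\exists\bar y<b\ \varphi$. By induction on $m\leq n$, every $\Sigma_m$-formula is equivalent, on arguments below any given bound, to a $\Delta_0$-formula with parameters. Now apply $\ID$. \eop

The rest of this section is combinatorial.

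\st{3.2.~Diagrams and words.} A \emph{generator} $h$ in a linear order is a sequence $t_1(h),\dots,t_r(h)$, with $r\geq2$, such that $t_i(h)<_it_j(h)$ whenever $i<j$. Let $Z_j(h)$ be the convex hull of $\{t_i(h):i\geq j\}$, which is empty for $j>r$. For $i<r$ the $i$-th \emph{bump} of $h$ is
\[
B_i(h)=\{x:\ t_i(h)<_ix<_it_j(h)\text{ for all }j>i\}.
\]
The bumps are the open intervals between neighbouring points of $h$. We call $t_i(h)$ the \emph{attracting end} of $B_i(h)$. A \emph{diagram} $D$ is a linear order of \emph{points} together with a set of generators, such that no two generators share a point and every bump is nonempty. A point need not belong to a generator. Diagrams are finite, apart from $D^{g,\Z}$ below.

For each bump, insert into the order two new elements, its \emph{feet}, one next to each end on the side facing the bump. If $e$ is a foot, $\bar e$ denotes the other foot of its bump. Points and feet are called \emph{letters}. A letter \emph{may follow} $e$ if it equals $e$ or lies strictly between $e$ and $\bar e$. A \emph{word} is a string $e_1\cdots e_kp$, with $k\geq0$, of feet followed by one point, in which each letter may follow the preceding one. Let $L(D)$ be the set of words, ordered lexicographically. For a foot $e$ define
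\[
\widehat e(w)=\begin{cases}ew&\text{if the first letter of $w$ may follow $e$},\\ w'&\text{if }w=\bar ew',\\ w&\text{otherwise.}\end{cases}
\]
This is an automorphism of $L(D)$, and its inverse is the map attached to $\bar e$. A generator acts on $L(D)$ as the product of the maps $\widehat e$, where $e$ ranges over the feet at the attracting ends of its bumps. These maps have disjoint supports.

A \emph{system of shape $D$} on a linear order $L$ consists of the following.
\begin{itemize}
\item Disjoint nonempty convex sets $S_x\subseteq L$, one for each letter $x$, ordered as the letters are. For a point $p$, the set $S_p$ is a singleton, and we identify $p$ with its element.
\item For each foot $e$, an automorphism $\widehat e$ of $L$, inverse to the one for $\bar e$. It is the identity outside the convex hull $H$ of $S_e\cup S_{\bar e}$, and it maps $H\setminus S_{\bar e}$ into $S_e$.
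\end{itemize}
Generators then act on $L$ as above. For example, $L(D)$ carries such a system, with $S_x$ the set of words that begin with $x$.

\st{3.2.1.~Lemma.} \emph{For a system of shape $D$ on $L$, the map $e_1\cdots e_kp\mapsto\widehat e_1\cdots\widehat e_k(p)$ is an order embedding of $L(D)$ into $L$ that commutes with each $\widehat e$.}

\st{Proof.} By induction on length, a word with first letter $x$ is sent into $S_x$. So words with different first letters keep their order, and a common first letter can be cancelled. Commutation is immediate in each of the three cases defining $\widehat e$. \eop

\st{3.3.~Inflation.} Let $g$ be a generator of $D$. Assume that every other generator $h$ either has all its points in bumps of $g$, or has $Z_1(h)\cap Z_1(g)=\varnothing$. For nonempty $\Lambda\subseteq\Z$, the diagram $D^{g,\Lambda}$ is obtained as follows.

Replace the contents of each bump of $g$ by consecutive copies, called \emph{layers}, indexed by $\Lambda$, with higher layers nearer to the attracting end. Write $(x,m)$ for the copy of $x$ in layer $m$. Replace each generator $h$ that has its points in bumps of $g$ by the generators $h_m$, for $m\in\Lambda$, where $t_i(h_m)=(t_i(h),m)$. Keep the points of $g$, but remove $g$ from the set of generators. Everything else is unchanged, and for an unchanged generator $h$ we put $h_m=h$.

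An increasing map $u:\Lambda\to\Lambda'$ acts on layer indices, letter by letter. This gives an order embedding $\iota_u:L(D^{g,\Lambda})\to L(D^{g,\Lambda'})$ with $\iota_uh_m=h_{u(m)}\iota_u$. Let $\sigma$ be the automorphism of $L(D^{g,\Z})$ induced by $m\mapsto m+1$.

\st{3.3.1.~Lemma.} \textbf{(a)} \emph{There is an order embedding $\theta:L(D)\to L(D^{g,\Z})$ with $\theta g=\sigma\theta$ and $\theta h=h_0\theta$ for $h\neq g$. It sends a point $p$ to $(p,0)$ if $p$ is in a bump of $g$, and to $p$ otherwise.}
\cl b \emph{A system of shape $D$ on $L$ gives a system of shape $D^{g,\Lambda}$ on $L$ in which $h_m$ acts as $g^mhg^{-m}$.}

\st{Proof.} (a) We define a system of shape $D$ on $L(D^{g,\Z})$. A letter that is not a foot of $g$ is identified with its copy in layer $0$, or with itself if it has no copies. It receives the set, and the map, that this letter has in $L(D^{g,\Z})$.

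Let $e$ be the attracting foot of a bump $B$ of $g$. Let $S_e$ and $S_{\bar e}$ consist of the words whose first letter lies in a positive, respectively negative, layer of $B$. Let $\widehat e$ agree with $\sigma$ on the words whose first letter lies in a layer of $B$, and be the identity elsewhere. These data form a system.

If the first letter of a word lies in no layer, then by the assumption on $g$ none of its letters does, so $\sigma$ fixes the word. Hence $g$ acts as $\sigma$ in this system. Apply Lemma 3.2.1.

(b) Put $S_{(x,m)}=g^m(S_x)$, and conjugate the maps accordingly. In each of its bumps, $g$ sends everything between the two feet into the set of the attracting foot. So the layers are disjoint and correctly ordered. \eop

\st{3.4.~Standard diagrams.} We say that $f$ \emph{lies in $h$ with depth} $k\geq1$ if $f$ has at least $k$ points, $h$ has at least $k$ bumps, and
\[
t_i(f)\in B_{\min(i,k)}(h)\quad\text{for all }i.
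\]
We speak of depth $0$ if $Z_1(f)\cap Z_1(h)=\varnothing$. A diagram is \emph{standard} if of any two generators one lies in the other with some depth $\geq0$. Its \emph{height} is the largest depth that occurs. The \emph{leftmost} generator is the one with the least first point. It lies in no other with positive depth, so a standard diagram can be inflated at it. For $j\geq1$ we have:
\begin{itemize}
\item[$(\dagger)$] If $f$ lies in $h$ with depth $\geq j$, then $\varnothing\neq Z_j(f)\subseteq Z_j(h)$. If neither lies in the other with depth $\geq j$, then $Z_j(f)\cap Z_j(h)=\varnothing$.
\end{itemize}
For the second assertion, note that depth $k$ with $1\leq k<j$ puts $Z_j(f)$ inside $B_k(h)$, which is disjoint from $Z_j(h)$.

\st{3.4.1.~Lemma.} \emph{Let $g$ be the leftmost generator of a standard diagram $D$. Let $f$ and $f'$, not necessarily distinct, lie in $g$ with depths $k,k'\geq1$. If $m<m'$, then $f_m$ lies in $f'_{m'}$ with depth $d=\min(k,k'-1)$. Consequently $D^{g,\Lambda}$ is standard, and its height is at most that of $D$.}

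\st{Proof.} Put $u_i=t_i(f_m)$ and $v_i=t_i(f'_{m'})$. For $i\leq d$, the point $v_i$ is in layer $m'$ of $B_i(g)$, and every $v_j$ with $j>i$ is in a bump of $g$ of index greater than $i$. So all of layer $m$ of $B_i(g)$ is contained in $B_i(f'_{m'})$. This gives $u_i\in B_i(f'_{m'})$ for $i\leq d$. If $d=k$, it also gives $u_i\in B_d(f'_{m'})$ for $i>d$.

Suppose now that $d=k'-1<k$, and let $i,j\geq k'$. Then $v_j$ is in layer $m'$ of $B_{k'}(g)$. The point $u_i$ is in layer $m$ of that bump or in a bump of larger index. Hence $v_j<_{k'}u_i$, that is, $u_i<_dv_j$. If $d=0$, this says that the two generators have disjoint hulls. If $d\geq1$, then also $v_d<_du_i$, since $v_d$ is in $B_d(g)$. So $u_i\in B_d(f'_{m'})$.

All other pairs of generators are placed as their originals are in $D$. \eop

Fix $n$, and let $D$ be standard of height at most $n$. For $1\leq j\leq n+1$, call two generators \emph{$j$-linked} if one lies in the other with depth $\geq j$. A \emph{$j$-component} is a connected component of this graph, and a \emph{$j$-chain} is a set of pairwise $j$-linked generators. The $(n+1)$-components are singletons, and we give them rank $r_{n+1}=0$. For a $j$-component $K$ with $j\leq n$, put
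\[
r_j(K)=\max_{C}\ \bigoplus\bigl\{\omega^{r_{j+1}(K')}:K'\text{ is a $(j+1)$-component that meets }C\bigr\},
\]
where $C$ ranges over the $j$-chains in $K$ and each $K'$ contributes one term. Finally let $\rho(D)$ be the natural sum of the ordinals $\omega^{r_1(K)}$ over the $1$-components $K$. Then $r_j(K)<\omega_{n+1-j}$ for $j\leq n$, and $\rho(D)<\omega_{n+1}$.

\st{3.4.2.~Lemma.} \emph{If $g$ is the leftmost generator of $D$ and $\Lambda$ is finite, then $\rho(D^{g,\Lambda})<\rho(D)$.}

\st{Proof.} Let $K_j$ be the $j$-component of $g$. By $(\dagger)$ it consists of $g$ and the generators that lie in $g$ with depth $\geq j$. Put $K_j^*=\{f_m:f\in K_j\setminus\{g\},\ m\in\Lambda\}$. By Lemma 3.4.1, this is a union of $j$-components of $D^{g,\Lambda}$. We show by downward induction on $j$ that each of them has rank less than $r_j(K_j)$. For $j=n+1$ the set $K_j^*$ is empty.

Let $j\leq n$, and let $C\subseteq K_j^*$ be a nonempty $j$-chain. Call $f_m$ \emph{shallow} if $f$ lies in $g$ with depth exactly $j$. By Lemma 3.4.1, a shallow generator is not $j$-linked to any generator of a lower layer, and it is not $(j+1)$-linked to any generator of another layer. So all shallow members of $C$ belong to the lowest layer $m_0$ that meets $C$. Put $C_0=\{f:f_{m_0}\in C\}$. The $(j+1)$-components that meet $C$ are of two kinds:
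\begin{itemize}
\item copies, in layer $m_0$, of $(j+1)$-components $K'\neq K_{j+1}$ of $D$ that meet $C_0$, each with the same rank as its original;
\item components contained in $K_{j+1}^*$, which have rank less than $r_{j+1}(K_{j+1})$.
\end{itemize}
Those of the second kind contribute less than $\omega^{r_{j+1}(K_{j+1})}$ in total. The set $C_0\cup\{g\}$ is a $j$-chain in $K_j$, and it meets $K_{j+1}$ and each of the components $K'$. So the sum for $C$ is less than $r_j(K_j)$, which completes the induction.

The case $j=1$ shows that inflation replaces the term $\omega^{r_1(K_1)}$ of $\rho(D)$ by finitely many smaller powers of $\omega$. \eop

For fixed $n$, the constructions on finite diagrams and words are primitive recursive, and Lemmas 3.3.1(a), 3.4.1 and 3.4.2 are provable in $\IS1$.

\st{3.5.~Definition.} The diagram $D_n$ has the points $t_i$ and $s_i$ of Definition 1.2, in the order given there, and also a least point $s_{-1}$ and a greatest point $s_0$. Its generators are
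\[
f=(t_1,\dots,t_{n+1})\quad\text{and}\quad g=(s_{-1},s_0,s_1,\dots,s_n).
\]
Thus $t_i\in B_i(g)$ and $s_i\in B_i(f)$, and $f$ lies in $g$ with depth $n+1$. Let $\Gamma_n$ be the group of automorphisms of $L(D_n)$ generated by $f$ and $g$. \emph{The action of $\Gamma_n$} is its action on $L_n=L(D_n)\setminus\{s_{-1},s_0\}$.

\st{3.5.1.~Lemma.} \textbf{(a)} \emph{The maps $f$ and $g$ satisfy} (O1)--(O3) \emph{in $L_n$.}
\cl b \emph{The word problem of $\Gamma_n$ is decidable.}
\cl c \emph{If $\gamma\in\Gamma_n$ fixes every point $\leq x$, where $x\in L_n$, then $\gamma$ is a product of conjugates $\delta f^{\pm1}\delta^{-1}$ with $\delta\in\Gamma_n$ and $\delta(t_1)\geq x$.}

\st{Proof.} (a) Only (O3) needs comment. The word $g(t_{i+2})$ begins with a foot next to $s_i$, or is $s_n$ when $i=n$. So $fg(t_{i+2})$ begins with the attracting foot of $B_i(f)$, which is next to $t_i$. Then $gfg(t_{i+2})$ begins with the attracting foot of $B_i(g)$, and this foot is $<_it_i$.

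(b) A product of $\ell$ generators and their inverses inspects and rewrites only the first $\ell$ letters of a word. Every bump contains a point. So the product is trivial iff it fixes all words of length at most $\ell+1$.

(c) Suppose $\gamma$ is in the group generated by a system of standard shape $D$ on $L(D_n)$, whose generators act as conjugates of $f$ or $g$. At the start $D=D_n$. Let $h$ be the leftmost generator, and suppose $t_1(h)<x$. By Lemma 3.3.1(b) we can write $\gamma=\gamma'h^k$, where $\gamma'$ is in the group generated by a system of shape $D^{h,\Lambda}$ for some finite $\Lambda$. All first points of generators of this new system are greater than $t_1(h)$.

The map $h$ moves points arbitrarily close to $t_1(h)$ from above. This is true of $f$ and $g$, by the words $e\cdots ep$, and it is preserved under conjugation. So $h$ moves some $z\leq x$ that is fixed by $\gamma'$. Since $\gamma$ fixes $z$, we get $k=0$. Replace $D$ by $D^{h,\Lambda}$ and repeat.

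By Lemma 3.4.2 the process stops, at a system all of whose generators have first point $\geq x$. As $x>s_{-1}$, the first step removes $g$, so these generators are conjugates of $f$. \eop

\st{3.5.2.~Remark.} Represent the points of $D_n$ by dyadic rationals in $[0,1]$ and the feet by short intervals. Elements of $F$ then give a system of shape $D_n$. By Lemma 3.2.1, the subgroup of $F$ generated by $f$ and $g$ maps onto $\Gamma_n$. The process in the proof of (c) reduces any element of the kernel to the identity. So $\Gamma_n$ is isomorphic to a subgroup of $F$.

\sect{4.~OSCILLATION IMPLIES INDUCTION}

\st{4.1.~Theorem.} \emph{Let $f,g$ be automorphisms of $K\models\ID$ that satisfy} (O1)--(O3) \emph{at the points $t_i$, $s_i$. Then}
\[
I=\{x\in K:x<g^{-l}(t_1)\text{ for some }l\in\omega\}
\]
\emph{is a cut between $t_1$ and $s_1$, and $I\models\IS n$.}

\st{Proof.} We work in the complete linear order of all initial segments of $K$, and identify $x\in K$ with $[0,x)$. Automorphisms of $K$ act on this order. By (O2), for $i\leq n+1$,
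\[
t_i<_ig^{-1}(t_i)<_ig^{-2}(t_i)<_i\cdots.
\]
Let $z_i$ be the limit of this sequence, and put $z=(z_1,\dots,z_{n+1})$. Then $z_1=I$ and $g(z)=z$. Since $g$ fixes each $s_i$, we have
\begin{equation}
z_i\leq_is_i\leq_ig(t_{i+2})\quad(i\leq n),\qquad s_i<_ig^{-l}(t_{i+2})\quad(i<n,\ l\in\omega).\tag{1}
\end{equation}
Put $f_l=g^{-l}fg^l$. This map fixes $[0,g^{-l}(t_1)]$ pointwise, and it fixes each $g^{-l}(t_i)$ with $i\leq n+1$. Conjugating (O3) gives
\begin{equation}
f_l\bigl(g^{1-l}(t_{i+2})\bigr)<_ig^{-l-1}(t_i)<_iz_i\quad(i\leq n).\tag{2}
\end{equation}
For tuples $v,w$ in the orbit of $z$ under $\langle f,g\rangle$, and for $0\leq j<n$, write $w\lhd_jv$ if
\[
v_i<_iw_i\ \text{ for }1\leq i\leq j+1,\qquad\text{and}\qquad w_i<_iv_{i+2}\ \text{ for }1\leq i\leq j.
\]
This relation is invariant under $\langle f,g\rangle$. For $j\geq1$ it implies $w\lhd_{j-1}v$.

\st{4.1.1.~Lemma.} \emph{$z\lhd_{n-1}f_l(z)$ for every $l$.}

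\st{Proof.} As $g$ fixes $z$, we may take $l=0$. For $i\leq n$, (1) and (2) give $f(z_i)\leq_ifg(t_{i+2})<_iz_i$. For $i<n$ we have $z_i<_it_{i+2}=f(t_{i+2})<_if(z_{i+2})$. \eop

In particular $f_l(I)\subsetneq I$, so $\Ifix(f_l)\subseteq I$. Hence $I$ is the union of the cuts $\Ifix(f_l)$, and is a cut by Theorem 2.1. The same is then true of $w_1$ for every $w$ in the orbit.

The next lemma reverses the nesting of two tuples at the cost of one level.

\st{4.1.2.~Lemma.} \emph{If $j\geq1$ and $w\lhd_jz$, then $z\lhd_{j-1}f_l(w)$ for all large $l$.}

\st{Proof.} Let $i\leq j$. Since $w_i<_iz_{i+2}$, we have $w_i<_ig^{1-l}(t_{i+2})$ for large $l$. By (2), $f_l(w_i)<_iz_i$.

Let $i\leq j-1$. Then $g^{-l}(t_{i+2})<_iz_{i+2}<_iw_{i+2}$. The first of these points is fixed by $f_l$, so (1) gives $z_i<_ig^{-l}(t_{i+2})<_if_l(w_{i+2})$. \eop

\st{4.1.3.~Lemma.} \emph{If $w\lhd_jv$, then $v_1\prec_{\Sigma_j}w_1$.}

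\st{Proof.} We use induction on $j$. For $j=0$, it is enough that $v_1\subseteq w_1$ are cuts. Let $j\geq1$. By invariance we may assume $v=z$. By the induction hypothesis $I\prec_{\Sigma_{j-1}}w_1$, so $\Sigma_j$-formulae persist from $I$ to $w_1$.

Conversely, suppose $w_1\models\varphi(\bar x)$, where $\varphi\in\Sigma_j$ and $\bar x\in I$. Take $l$ so large that $f_l$ fixes $\bar x$ and $z\lhd_{j-1}f_l(w)$. Then $f_l(w_1)\models\varphi(\bar x)$. By the induction hypothesis $f_l(w_1)\prec_{\Sigma_{j-1}}I$, and so $I\models\varphi(\bar x)$. \eop

By Lemmas 4.1.1 and 4.1.3, each $f_l$ restricts to a $\Sigma_{n-1}$-elementary embedding of $I$ onto a proper cut of $I$. Every element of $I$ lies in $\Ifix(f_l)$ for some $l$. So Lemma 3.1 applies, with any $b\in I\setminus f_l(I)$, and $I\models\IS n$. \hfill$\square$ Theorem 4.1

\sect{5.~INDUCTION IMPLIES OSCILLATION}

We first prove a finite approximation to a lift, and then apply Theorem 2.4.

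A \emph{window} of a diagram $D$ is a finite set $W\subseteq L(D)$ that contains all the points. A \emph{$(q,b)$-colouring} $\chi$ assigns a number $\chi(p,X)<q$ to each $p\leq b$ and $X\subseteq[0,b]$. Let $h$ be a generator and $y\leq b$. An increasing map $c:W\to(a,b]$ is \emph{$(h,y)$-homogeneous} for $\chi$ if
\[
\chi(p,c[X])=\chi(p,c[hX])\quad\text{whenever }p\leq y\text{ and }X,hX\subseteq W.
\]
For a window $W$ of $D_n$, let $R(W,q,a,b)$ be the following primitive recursive statement: for every $(q,b)$-colouring, some increasing $c:W\to(a,b]$ is both $(g,0)$-homogeneous and $(f,c(t_1))$-homogeneous.

\st{5.1.~Theorem.} \emph{For each $n\geq1$, each window $W$ of $D_n$ and each $q$, the theory $\IS n$ proves $\forall a\,\exists b\,R(W,q,a,b)$.}
\medskip

The proof removes generators one at a time, using the following lemma.

\st{5.1.1.~Lemma.} ($\IS1$) \emph{Let $D$ be standard with leftmost generator $g$, and let $W$ be a window of $D$. From $D,W,q,y$ one can compute, primitive recursively, a diagram $D'=D^{g,\{1,\dots,N\}}$ and a window $W'$ of $D'$ with the following property. If $y\leq b$, $\chi$ is a $(q,b)$-colouring, and $c':W'\to(a,b]$ is increasing, then there is an increasing $\iota:W\to W'$ such that:}
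\cl i \emph{$\iota$ fixes the points $\leq t_1(g)$;}
\cl{ii} \emph{for each generator $h\neq g$ of $D$ there is a generator $h'$ of $D'$ with $\iota(t_1(h))=t_1(h')$, and with $\iota(hx)=h'\iota(x)$ whenever $x,hx\in W$;}
\cl{iii} \emph{$c'\iota$ is $(g,y)$-homogeneous.}

\st{Proof.} Take $\theta$ from Lemma 3.3.1(a), and choose $r$ so that the words in $\theta[W]$ use only layers in $[-r,r]$. Put $Q=q^{(y+1)2^{|W|}}$. Choose $N$ so that every $Q$-colouring of the $(2r+1)$-element subsets of $\{1,\dots,N\}$ has a homogeneous set of size $2r+2$. Identify these subsets with increasing maps $u:[-r,r]\to\{1,\dots,N\}$. Let $W'$ consist of the points of $D'$ and the members of all the sets $\iota_u\theta[W]$.

Given $\chi$ and $c'$, colour $u$ by the function
\[
(p,X)\longmapsto\chi(p,c'\iota_u\theta[X])\qquad(p\leq y,\ X\subseteq W).
\]
Let $k_{-r}<\dots<k_{r+1}$ be a homogeneous set. Put $u(m)=k_m$, $u'(m)=k_{m+1}$ and $\iota=\iota_u\theta$. Then (i) is clear, and (ii) holds with $h'=h_{u(0)}$.

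Suppose $X,gX\subseteq W$. As $\theta[gX]=\sigma\theta[X]$, the words in $\theta[X]$ use only layers in $[-r,r-1]$, and $\iota_u\theta[gX]=\iota_{u'}\theta[X]$. Since $u$ and $u'$ have the same colour, (iii) follows. \eop

\st{Proof of Theorem 5.1.} Work in $\IS n$ and fix $a$. Start with $(E_0,W_0)=(D_n,W)$. If $E_k$ has a generator, let $g_k$ be the leftmost one, and obtain $(E_{k+1},W_{k+1})$ from Lemma 5.1.1 with $y=y_k$. Here $y_0=0$, and for $k\geq1$ we put $y_k=a+i$, where $t_1(g_k)$ is the $i$-th point of $E_k$. This is a primitive recursion.

The diagram $E_1$ does not depend on $a$, so it is a fixed finite diagram. Its generators are copies of $f$. By Lemma 3.4.1, it is standard of height at most $n$, and so are all later $E_k$. Thus $\rho(E_1)$ is a fixed ordinal below $\omega_{n+1}$, and $\rho(E_1)>\rho(E_2)>\cdots$ by Lemma 3.4.2. By Theorem 2.5, some $E_m$ has no generators. This is the only place where more than $\IS1$ is used.

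The words of $E_m$ are just its points. Let $c_m$ send the $i$-th point to $a+i$, and put $b=a+|W_m|$. Given a $(q,b)$-colouring $\chi$, define $c_k=c_{k+1}\iota$ for $k=m-1,\dots,0$, with $\iota$ supplied by Lemma 5.1.1. By downward induction we have, for $k\geq1$:
\begin{itemize}
\item if the $i$-th point of $E_k$ is $\leq t_1(h)$ for every generator $h$, then $c_k$ sends it to $a+i$;
\item $c_k$ is $(h,c_k(t_1(h)))$-homogeneous for every generator $h$ of $E_k$.
\end{itemize}
Indeed, the points $\leq t_1(g_k)$ of $E_k$ form an initial segment of $E_{k+1}$ that lies below all its generators. So (i) gives the first assertion. In particular $y_k=c_k(t_1(g_k))\leq b$. The second assertion follows from (iii) for $h=g_k$, and from (ii) and the induction hypothesis for the other generators.

At the last step, (iii) and (ii) show that $c_0$ is $(g,0)$-homogeneous and $(f,c_0(t_1))$-homogeneous. \eop

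\st{5.2.~Theorem.} \emph{Let $\M\models\IS1$ be countable, and let $a<b\leq d$ be nonstandard. Suppose that}
\begin{itemize}
\item[$(*)$] \emph{for all standard $W$ and $q$ there is $b'<b$ with $\M\models R(W,q,a,b')$.}
\end{itemize}
\emph{Then the action of $\Gamma_n$ lifts between $a$ and $b$, by automorphisms of $d^{\mathbb N}$ that fix $b$.}

\st{Proof.} Let $\mathfrak A$ be the structure $[0,2^d]$ of Theorem 2.4(a), with constants for $a$, $b$ and $d$. It has definable Skolem functions. Add constants $c_x$ for $x\in L_n$. Let $T_0$ say that the $c_x$ increase with $x$ and lie in $(a,b)$, and that for each formula $\varphi$ of $\mathfrak A$ and each increasing tuple $\bar x$ from $L_n$,
\[
\varphi(c_{\bar x})\leftrightarrow\varphi(c_{g\bar x}),\qquad
\forall p\leq c_{t_1}\ \bigl(\varphi(p,c_{\bar x})\leftrightarrow\varphi(p,c_{f\bar x})\bigr).
\]
Each finite part of $T_0$ can be satisfied in $\mathfrak A$. To see this, take a window that contains all the words mentioned. Let $\chi(p,X)$ list the truth values in $\mathfrak A$ of the finitely many formulae mentioned, at $p$ and the increasing enumeration of $X$. A formula of the wrong arity counts as false. This colouring is coded in $\M$ and has a standard number of colours, so $(*)$ applies.

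Take a model of $\mathrm{Th}(\mathfrak A)+T_0$, and let $\mathfrak B$ be the Skolem closure of the $c_x$ in it. For Skolem terms $\tau$ put
\[
\widehat f(\tau(c_{\bar x}))=\tau(c_{f\bar x}),\qquad\widehat g(\tau(c_{\bar x}))=\tau(c_{g\bar x}).
\]
By $T_0$, these are well-defined automorphisms of $\mathfrak B$, and they satisfy every relation of $\Gamma_n$. If $p=\tau(c_{\bar x})\leq c_{t_1}$, then $T_0$ applied to the formula $p=\tau(\cdot)$ gives $\widehat f(p)=p$.

Hence $\mathrm{Th}(\mathfrak A)$ is consistent with the theory $T$ which says:
\begin{itemize}
\item the $c_x$ increase with $x$ and lie in $(a,b)$;
\item $\widehat f$ and $\widehat g$ are automorphisms that satisfy the relations of $\Gamma_n$;
\item $\widehat f(c_x)=c_{fx}$, $\widehat g(c_x)=c_{gx}$, and $\widehat f$ fixes $[0,c_{t_1}]$ pointwise.
\end{itemize}
By Lemma 3.5.1(b), $T$ is recursive. By Theorem 2.4, $\mathfrak A$ has an expansion satisfying $T$. We obtain an action of $\Gamma_n$ on $\mathfrak A$ with $\widehat\gamma(c_x)=c_{\gamma x}$. It fixes $b$ and $d$, so it restricts to an action on $d^{\mathbb N}$.

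The lift of $\delta f\delta^{-1}$ fixes $[0,c_{\delta t_1}]$ pointwise. By Lemma 3.5.1(c), it follows that $c_x\in\Ifix(\widehat\gamma)$ whenever $\gamma$ fixes every point $\leq x$. \eop

\st{5.3.~Proof of Theorem 1.4(a).} We show that the three conditions of Theorem A are equivalent to $(*)$.

\smallskip\noindent$(1)\Rightarrow(*)$. Apply Theorem 5.1 inside the given cut. The statement $R$ is absolute between the cut and $\M$.

\smallskip\noindent$(*)\Rightarrow(2)$ and $(3)$. By Theorem 2.2(a), take a proper initial self-embedding $k$ of $\M$ that fixes $[0,b]$ pointwise. Choose $d$ above its range. Theorem 5.2 gives (3), with automorphisms $\widehat f,\widehat g$ of $d^{\mathbb N}$ that fix $b$. By Lemma 3.5.1(a), they oscillate $n$ times at the points $c_{t_i},c_{s_i}$. The maps $\widehat fk$ and $\widehat gk$ are proper initial self-embeddings of $\M$. They agree with $\widehat f$ and $\widehat g$ on $[0,b]$, so they witness (2).

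\smallskip\noindent$(2)\Rightarrow(1)$. Restrict the two maps to $b^{\mathbb N}$ and apply Theorem 4.1.

\smallskip\noindent$(3)\Rightarrow(1)$. Apply Lemma 3.5.1(a) and Theorem 4.1. \eop

\st{5.4.~Proof of Theorem 1.4(c).} Suppose every element of $\M$ belongs to a cut satisfying $\IS n$. As $\Sigma_1$-formulae persist upwards, $\M$ satisfies the $\Pi_2$-consequences of $\IS n$.

Conversely, suppose $\M$ satisfies these consequences, and let $a$ be nonstandard. By Theorem 5.1, $\M\models\exists b'\,R(W,q,a,b')$ for all standard $W$ and $q$. Apply strong $\Sigma_1$-collection to the pairs $(W,q)$ with code below $a$. This gives $b>a$ for which $(*)$ holds. \eop

\sect{6.~THOMPSON'S GROUP AND PEANO ARITHMETIC}

\st{6.1.~Proof of Theorem 1.4(b).} We use the numbering of Theorem B.

\smallskip\noindent$(1)\Rightarrow(2)$. Let $I\models\PA$ be a cut between $a$ and $b$, and take $\mathcal N$ from Theorem 2.3. Each $\gamma\in\mathrm{Aut}(\Q)$ induces an automorphism of $\mathcal N$ over $I$. If $\gamma$ fixes every point $\leq x$, this automorphism fixes $[0,c_x]$ pointwise. The models $\mathcal N$, $I$ and $\M$ have the same standard system. A $\Sigma_1$-statement about $a$ that holds in $\mathcal N$ has a witness in $I$, and hence below $b$. By Theorem 2.2(b), $\mathcal N$ is isomorphic to a cut of $\M$ below $b$, by a map that fixes $a$. Transfer the action to this cut.

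\smallskip\noindent$(2)\Rightarrow(3)$. Identify $\Q$, as an ordered set, with the dyadic rationals in $(0,1)$, and restrict the lift to $F$. Then $a<c_{1/2}\in\Ifix(x_1)$. The element $c_{3/4}$ belongs to $\Ifix(x_2)$ and is moved by $x_1$. Each $x_m$ moves some $c_y<b$.

\smallskip\noindent$(3)\Rightarrow(1)$. Put $C_k=\Ifix(x_k)$. The relations of $F$ give
\[
x_m(C_{k+1})=C_k\qquad(m<k).
\]
If $C_2\subseteq C_1$, then $x_1$ fixes $C_2$ pointwise, so $C_3=C_2$. Applying $x_0$ gives $C_2=C_1$, contrary to (3). Therefore $C_1\subsetneq C_2$, and applying powers of $x_0^{-1}$ gives $C_1\subsetneq C_2\subsetneq C_3\subsetneq\cdots$.

The union $I$ of this chain is a cut between $a$ and $b$. For $m\geq1$, the map $x_m$ restricts to an automorphism of $I$ that fixes $C_m$ pointwise. Its powers carry each element of $I$ into $C_{m+1}$, which is bounded in $I$. So Lemma 3.1 applies for every $n$, and $I\models\PA$. \eop

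\sect{7.~CLOSING REMARKS AND OPEN QUESTIONS}

\st{7.1.~Remark.} The oscillation hierarchy is strict. By G\"odel's theorem there is a countable $\M\models\IS n$ in which some $a$ codes a proof of a contradiction from $\IS n$. Since $\IS{n+1}$ proves $\mathrm{Con}(\IS n)$, no cut containing $a$ satisfies $\IS{n+1}$. So pairs that oscillate $n$ times exist arbitrarily high in $\M$, but no pair oscillates $n+1$ times above $a$. Above $a$, the action of $\Gamma_n$ lifts and those of $\Gamma_{n+1}$ and $F$ do not.

\st{7.2.~Remark.} Order conditions on a single map can also be strong. Question 7.5 of \cite{BE} asks whether, for some $n$, every countable nonstandard model of $\IS n$ has a proper initial self-embedding $j$ with $j(x)\leq x$ for all $x$. The answer is no. If $j(y)=y$ and $x\leq y$, then $y-j(x)=j(y-x)\leq y-x$, so $j(x)=x$. Thus $\mathrm{Fix}(j)$ is a proper initial segment. By Theorem 1.1(b), it is a $\Sigma_1$-elementary submodel satisfying $\PA$. This is impossible in a model of $\IS n+\neg\mathrm{Con}(\IS n)$.

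\st{7.3.~Remark.} Our groups act on cuts because $\M$ may be rigid. Passing to the semigroups $\mathrm{PISE}$ of proper initial self-embeddings does not remove this obstacle. If $\M$ is countable and rigid, there is no homomorphism $\phi:\mathrm{PISE}(\Q)\to\mathrm{PISE}(\M)$. So Theorem 3.4 of \cite{BE}, as stated in the arXiv version, needs a further hypothesis. We have not used that theorem.

Suppose $\phi$ exists. For each real $r$ choose $j_r$ with range $\Q\cap(-\infty,r)$. For $r<r'$ we have $j_r=j_{r'}u$ with $u\in\mathrm{PISE}(\Q)$. If some $c\in M$ lay outside the ranges of all the maps $\phi(j)$, then $r\mapsto\phi(j_r)(c)$ would be strictly increasing, which is impossible in a countable model. So these ranges cover $M$.

Any two members of $\mathrm{PISE}(\Q)$ have the form $ku$ and $ku'$ with $k,u,u'\in\mathrm{PISE}(\Q)$. It follows that each $\alpha\in\mathrm{Aut}(\Q)$ induces a well-defined automorphism $\phi(j)(x)\mapsto\phi(\alpha j)(x)$ of $\M$. By rigidity, $\phi(\alpha j)=\phi(j)$. Choose $\alpha$ so that $\alpha j=ju$ with $u\in\mathrm{PISE}(\Q)$. Then $\phi(u)$ is the identity, which is not proper.

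\st{7.4.~Question.} \emph{For each group $G_\xi$, $\xi<\varepsilon_0$, of Bleak, Brin and Moore, is the liftability of its action above every element equivalent over $\IS1$ to the totality of a function in the Hardy hierarchy? If so, how does the index of this function depend on $\xi$?}

\st{7.5.~Question.} \emph{Which countable models of $\IS n$ occur as the cut $I$ of Theorem 4.1, for automorphisms of some end extension?}

\end{document}
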